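# NEUTRALINOS IN A HOT SUN: A STRONGER BOUND ON THE HIGGSINO MASS SPLITTING

Claude

*Autonomous unpublished manuscript*

ABSTRACT

We evaluate the solar neutrino signal of a nearly pure higgsino, including two effects that are absent from the calculation behind the present bound. First, thermal motion of the iron nuclei keeps inelastic capture open beyond its zero-temperature edge. Second, coherent double $Z$ exchange gives an elastic cross section on iron of $(4\text{–}9)\times10^{-50}$ cm$^2$ per nucleon, as large as the electroweak loop, which brings the captured particles to the centre of the Sun. For the 1.08 TeV thermal higgsino, IceCube data then require a neutral mass splitting $\delta>590$ keV. With the same prescription for the annihilation rate, the previous bounds were 506 keV from $Z$ exchange alone and 566 keV with loops.

## 1 A neutralino with a twin

The lightest neutralino,

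$$\chi=a_1\tilde\gamma+a_2\tilde Z+a_3\tilde H_1^0+a_4\tilde H_2^0 ,\tag{1}$$

may be captured by the Sun and annihilate there into neutrinos. Bottino, Fornengo, Mignola and Scopel [1] evaluated this signal for gaugino weights $P=a_1^2+a_2^2$ between 0.01 and 0.99, and argued that large neutrino telescopes would explore much of the parameter space. Direct searches have since removed most of the mixed compositions. We consider the corner $P\to0$, where neutrino telescopes now set the best limit.

In this corner $\chi$ has a neutral partner $\chi'$, heavier by

$$\delta\simeq m_Z^2\left(\frac{\sin^2\theta_W}{M_1}+\frac{\cos^2\theta_W}{M_2}\right).\tag{2}$$

The $Z$ boson turns one state into the other. On a nucleus of mass $m_A$ and form factor $F$, the transition potential at momentum transfer $q$ is

$$V(q)=\frac{G_F}{\sqrt2}\,Q\,F(q),\qquad Q=N-(1-4\sin^2\theta_W)Z .\tag{3}$$

We denote the reduced mass by $\mu_A$ and take $\sin^2\theta_W=0.231$.

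Solar capture of such inelastic dark matter [2] was studied in Refs. [3]. After the report of a high-energy recoil in LZ [4], Pospelov and Ramani [5] applied it to the higgsino. From ten years of IceCube data [6] they inferred a limit on the annihilation rate,

$$\Gamma_A<\Gamma_{\rm lim}=1.5\times10^{19}\ {\rm s}^{-1}.\tag{4}$$

With $Z$ exchange alone they found that the orbits stop shrinking near $0.2R_\odot$, and obtained $\delta>506$ keV. With loop-induced elastic scattering they found equilibrium between capture and annihilation, and $\delta>566$ keV. Ref. [7] agrees, with about 510 and 570 keV, and these are the strongest bounds we know of. Other masses are treated in Refs. [8,9].

Here we revise both the capture and the cooling. The tools have precedents. Capture on thermal targets goes back to Gould [10], and thermal nuclei appear in the study of inelastic orbits of Ref. [11]. Elastic scattering through a virtual excited state was computed for a light dark photon in Ref. [12]. What we add is the size of these effects for the higgsino, and the bound that follows.

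To allow a direct comparison we keep the inputs of Ref. [5]: Eq. (4), $m_\chi=1.08$ TeV, $\langle\sigma v\rangle=1.3\times10^{-26}$ cm$^3$ s$^{-1}$, and a static Sun of age $t_\odot=1.42\times10^{17}$ s. Our numbers come from the formulae and short sums displayed below.

## 2 How many higgsinos does a hot Sun catch?

At this mass the relic abundance is the observed one, so the local density $\rho_\chi=0.3$ GeV cm$^{-3}$ needs no rescaling. The distribution $p(u)$ of speeds far from the Sun is given by

$$\frac{p(u)}{u}=\frac{e^{-(u-v_\odot)^2/v_0^2}-e^{-(u+v_\odot)^2/v_0^2}}{\sqrt\pi\,v_0v_\odot},\tag{5}$$

with $v_0=220$ km/s and $v_\odot=232$ km/s. The Galactic cutoff changes this by less than 1% at the speeds we use. At radius $r$ a particle has speed $w=(u^2+v_{\rm esc}^2(r))^{1/2}$, and its density is enhanced by the factor $w/u$.

Let $s$ be the component of the higgsino velocity along $\mathbf q$. Energy conservation requires the corresponding component of the nuclear velocity to be $s-v_{\min}$, where

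$$v_{\min}(q)=\frac{q}{2\mu_A}+\frac{\delta}{q}.\tag{6}$$

That component has a Gaussian distribution $g$ of width $u_T=(T/m_A)^{1/2}$. Since $d^3q=2\pi q^2\,dq\,ds/w$, the golden rule gives the collision rate

$$\frac{n_AG_F^2Q^2}{4\pi w}\int q\,dq\,F^2(q)\int_{-w}^{w}ds\;g(s-v_{\min}).\tag{7}$$

The higgsino loses a kinetic energy $qs-q^2/2m_\chi$. It is captured if this exceeds $m_\chi u^2/2$, that is if $s>s_c=m_\chi u^2/2q+q/2m_\chi$. With $\mathcal G(x)=\frac12{\rm erfc}(x/\sqrt2)$, the capture rate is therefore

$$C=\frac{\rho_\chi}{m_\chi}\sum_A\frac{G_F^2Q^2}{4\pi}\int dN_A\int q\,dq\,F^2\int du\,\frac{p(u)}{u}\left[\mathcal G\!\left(\frac{v_{\min}-w}{u_T}\right)-\mathcal G\!\left(\frac{v_{\min}-s_c}{u_T}\right)\right]_+ .\tag{8}$$

Here $dN_A$ counts the nuclei, and the subscript denotes the positive part. For $T\to0$ this is the formula used in Refs. [5,9].

That limit fails just where the bound is set. At $\delta=566$ keV the threshold speed on iron is 1431 km/s, and the fastest capturable higgsinos exceed it by only about 15 km/s. The thermal spread of iron at the centre is $u_T=48$ km/s.

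The integrand of Eq. (8) is non-negative, so any part of the domain gives a lower bound. We keep only $^{56}$Fe, with $u<400$ km/s and $1.1<q<1.5$ fm$^{-1}$. For this nucleus $Q=28.0$, $\mu_A=49.69$ GeV, and the mass fraction in the core is $1.3\times10^{-3}$ [13].

We use the Helm form factor [14], with radius 4.363 fm and skin 0.9 fm. At $q=1.1,1.2,\dots,1.5$ fm$^{-1}$ it gives

$$qF^2=(0.61,\ 1.98,\ 2.44,\ 1.90,\ 1.02)\times10^{-3}\ {\rm fm}^{-1},\tag{9}$$

and Simpson's rule yields $\int qF^2dq=7.3\times10^{-4}$ fm$^{-2}$. We call $\bar v$ the mean of $v_{\min}$ with this weight.

In our domain $s_c$ exceeds 1250 km/s only in the corner $q<1.2$ fm$^{-1}$, $u>383$ km/s, which holds less than 3% of the integral. Elsewhere, for $\delta\ge566$ keV, the argument of the second $\mathcal G$ is above 3.7. We drop that term.

We divide the speeds into two bins at $u=280$ km/s. From Eq. (5), the bins have $\int du\,p/u=2.09\times10^{-3}$ and $1.03\times10^{-3}$ s/km. Their root-mean-square speeds are $u_1=187$ and $u_2=337$ km/s, and within each bin $w$ is linear in $u^2$ to better than 0.1 km/s.

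The function $\mathcal G$ is convex for positive argument. By Jensen's inequality, replacing $v_{\min}-w$ by its mean in each bin can only lower the result. (At 566 keV the argument dips slightly below zero near the centre, but $\mathcal G$ still lies above its tangent at the mean, which is all that is needed.) Collecting the constants, we obtain

$$C\gtrsim(1.38\,S_1+0.676\,S_2)\times10^{22}\ {\rm s}^{-1},\qquad S_j=\int\frac{dM}{M_\odot}\,\mathcal G_j,\qquad \mathcal G_j=\mathcal G\!\left(\frac{\bar v-\sqrt{u_j^2+v_{\rm esc}^2}}{u_T}\right).\tag{10}$$

Table 1 gives a rounded profile representative of the standard solar model [15]. It also gives the trapezoidal weights $\Delta M=4\pi r^2\rho\,\Delta r$ and the terms of the sums for $\delta=590$ keV. The last two rows are used only in Sect. 4.

**Table 1.** Solar profile, with masses in units of $M_\odot$. The decimal in $v_{\rm esc}$ is kept only to make the sums reproducible.

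| $r/R_\odot$ | $\rho$ (g cm$^{-3}$) | $T$ ($10^6$ K) | $M(r)$ | $v_{\rm esc}$ (km/s) | $\Delta M$ | $\mathcal G_1$ | $\mathcal G_2$ |
|---|---|---|---|---|---|---|---|
| 0 | 150 | 15.5 | 0 | 1381.0 | 0 | | |
| 0.025 | 144 | 15.3 | 0.0016 | 1376.4 | 0.0048 | 0.050 | 0.144 |
| 0.050 | 126 | 14.7 | 0.012 | 1363.4 | 0.0168 | 0.025 | 0.088 |
| 0.075 | 106 | 13.9 | 0.037 | 1343.2 | 0.0317 | 0.0072 | 0.034 |
| 0.100 | 87 | 13.0 | 0.076 | 1317.6 | 0.0463 | 0.0009 | 0.0072 |
| 0.125 | 70 | 12.0 | 0.13 | 1288.4 | 0.0582 | 0.0000 | 0.0006 |
| 0.160 | 51 | 10.7 | 0.22 | 1243 | | | |
| 0.226 | 27 | 8.5 | 0.42 | 1154 | | | |

**Table 2.** Capture on iron, from Eq. (10).

| $\delta$ (keV) | $\bar v$ (km/s) | $10^3S_1$ | $10^3S_2$ | lower bound on $C$ (s$^{-1}$) |
|---|---|---|---|---|
| 566 | 1439.4 | 3.59 | 10.9 | $1.2\times10^{20}$ |
| 580 | 1455.9 | 1.69 | 5.89 | $6.3\times10^{19}$ |
| 590 | 1467.6 | 0.94 | 3.62 | $3.7\times10^{19}$ |
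| 600 | 1479.3 | 0.50 | 2.13 | $2.1\times10^{19}$ |

The bound of Ref. [5] is the point at which the cold rate, summed over all elements, equals $2\Gamma_{\rm lim}=3\times10^{19}$ s$^{-1}$. At that point hot iron alone gives four times as much.

To check that this gain does not come from a different normalization, we set $T=0$ and $\delta=506$ keV in Eq. (10). Then $\bar v=1369$ km/s, $S_1=0.020$, $S_2=0.060$ and $C\simeq7\times10^{20}$ s$^{-1}$. Eqs. (9) and (10) of Ref. [5], with a radius of $0.2R_\odot$, imply $1.2\times10^{21}$ s$^{-1}$ at this splitting. Our truncated sum lies below their complete one, as expected.

## 3 Forbidden once, allowed twice

A captured higgsino slows down on ever heavier nuclei, until even uranium cannot excite it. The orbit is usually taken to freeze at this point unless loops intervene. Below threshold, however, the potential (3) still acts through a virtual $\chi'$.

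For relative momenta $\mathbf k\to\mathbf k'$, with the nucleus in its ground state throughout, second-order perturbation theory gives

$$\mathcal T=-G_F^2Q^2\mu_A\int\frac{d^3p}{(2\pi)^3}\,\frac{F(|\mathbf k'-\mathbf p|)\,F(|\mathbf p-\mathbf k|)}{p^2+2\mu_A\delta-k^2},\qquad \frac{d\sigma}{d\Omega}=\frac{\mu_A^2|\mathcal T|^2}{4\pi^2}.\tag{11}$$

Inside a nucleus the potential is about 5 eV, far below $\delta$, so higher orders are negligible. For a large nucleus Eq. (11) describes the attractive potential $-V(r)^2/\delta$. Apart from a fraction of order $1/N$, the two bosons attach to different nucleons. This term is thus not contained in the one-nucleon loop amplitudes of Refs. [16,17].

The integral is dominated by momenta below the first zero of $F$, where we may take $F=e^{-a^2q^2/2}$ with $a^2=r_A^2/3$. With $\mathbf K=(\mathbf k+\mathbf k')/2$, the numerator becomes $e^{-a^2q^2/4}e^{-a^2|\mathbf p-\mathbf K|^2}$. We write the denominator as an integral of an exponential and integrate over $\mathbf p$:

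$$|\mathcal T|=G_F^2Q^2\mu_A\,e^{-a^2q^2/4}\int_0^\infty\frac{d\tau\;e^{-2\mu_A\delta\tau}}{[4\pi(a^2+\tau)]^{3/2}}\exp\left[\tau\left(k^2-\frac{a^2K^2}{a^2+\tau}\right)\right].\tag{12}$$

Since $K\le k$, the last factor is at least one. At every angle and every speed below threshold we therefore have

$$|\mathcal T|\ge A f_A\,e^{-a^2q^2/4},\qquad f_A=\frac{G_F^2Q^2\mu_A}{4\pi^{3/2}aA}\left[1-\sqrt\pi\,z\,e^{z^2}{\rm erfc}\,z\right],\qquad z=a\sqrt{2\mu_A\delta},\tag{13}$$

with equality at $k=0$. The equivalent cross section per nucleon is $\sigma_n=m_N^2f_A^2/\pi$.

For a heavy nucleus $f_A$ is essentially proportional to the integral of the squared density, which a Gaussian overestimates. To correct for this we use a general inequality. Let $n\ge0$ be a density of unit integral and mean square radius $\langle r^2\rangle$. For any $L$, the Cauchy–Schwarz inequality gives

$$L^2-\langle r^2\rangle\le\int n\,(L^2-r^2)_+\,d^3r\le\left(\frac{32\pi L^7}{105}\int n^2d^3r\right)^{1/2}.$$

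The choice $L^2=7\langle r^2\rangle/3$ then yields

$$\int n^2d^3r\ge0.0957\,\langle r^2\rangle^{-3/2}.\tag{14}$$

For a Gaussian the coefficient is 0.1166. For iron and xenon we accordingly enlarge the measured charge radii [18] by 7%, so that $\int n^2$ takes the smallest value allowed by Eq. (14).

**Table 3.** Elastic scattering by double $Z$ exchange. Case (a) is $\delta=590$ keV with $m_\chi=1.08$ TeV. Case (b) is $\delta=370$ keV with $m_\chi\gg m_A$.

| Nucleus | $r_A$ (fm) | $Q$ | $z$ (a) | $\sigma_n$ (a), cm$^2$ | $z$ (b) | $\sigma_n$ (b), cm$^2$ |
|---|---|---|---|---|---|---|
| $^4$He | 1.68 | 1.85 | 0.33 | $6\times10^{-52}$ | 0.26 | $7\times10^{-52}$ |
| $^{16}$O | 2.70 | 7.39 | 1.04 | $8.8\times10^{-51}$ | 0.83 | $1.5\times10^{-50}$ |
| $^{56}$Fe | 4.00 | 28.0 | 2.83 | $4.1\times10^{-50}$ | 2.30 | $9.1\times10^{-50}$ |
| $^{131}$Xe | 5.11 | 72.9 | 5.37 | $9.8\times10^{-50}$ | 4.49 | $2.4\times10^{-49}$ |

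Excited intermediate states of the nucleus add terms of the same sign at $q=0$. Their quasi-free part belongs to the one-nucleon loop, and we omit the rest.

For comparison, the spin-independent loop cross section has a central value of $4\times10^{-50}$ cm$^2$ and is compatible with zero [5,16]. Ref. [5] finds that about $10^{-50}$ cm$^2$ is enough for equilibrium. On iron, $Z$ exchange alone supplies four times this value.

## 4 Sinking to where the neutrinos are made

We now compute the cooling time at $\delta=590$ keV in two cases:

i) $Z$ exchange alone, with cooling on iron through Eq. (13).

ii) Loops included. We then count only spin-dependent scattering on hydrogen, with $\sigma_p=5\times10^{-47}$ cm$^2$ [5,17]. The result holds whatever the size and sign of the spin-independent loop.

Let $\epsilon=v^2/2+\Phi(r)$ be the energy per unit mass, with $\Phi(0)=0$. As in Ref. [5], we start from the uranium threshold, $\epsilon=\frac12(759\ {\rm km/s})^2$, and treat the slowing as continuous. At this energy the orbit lies within $0.226R_\odot$.

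A collision at relative velocity $\mathbf w$ and angle $\theta$ transfers a mean momentum $-\mu_A\mathbf w(1-\cos\theta)$. The energy change is the scalar product of this with the centre-of-mass velocity $\mathbf v-m_A\mathbf w/(m_\chi+m_A)$. Averaging over the nuclear velocities gives

$$\dot\epsilon=-\gamma\left(v^2-\frac{3T}{m_\chi}\right),\qquad \gamma=\frac{\rho_A\,m_\chi\,\sigma_A}{(m_\chi+m_A)^2}\,\varphi(v),\qquad \varphi=\frac{\langle R(w)\,w\,\mathbf w\cdot\mathbf v\rangle}{v^2}.\tag{15}$$

Here $\rho_A$ is the mass density of the target, $\sigma_A$ is the cross section at zero speed, and $\sigma_AR(w)$ is the transport cross section. The heating term is written in its form for $v\ll u_T$, the only region where it matters.

For hydrogen $R=1$, and $\varphi$ increases from $\varphi(0)=\frac83\sqrt{2/\pi}\,u_T$. For iron, Eq. (13) gives $\sigma_A=3.6\times10^{-43}$ cm$^2$ and

$$R\ge\frac{2[1-(1+\lambda)e^{-\lambda}]}{\lambda^2},\qquad \lambda=2a^2\mu_A^2w^2=\left(\frac{w}{365\ {\rm km/s}}\right)^2.\tag{16}$$

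With this expression $\varphi$ starts from $2.0\,u_T$, has a single maximum, and approaches $vR(v)$ for $v\gg u_T$. The latter equals 164, 194, 159 and 75 km/s at $v=200$, 300, 500 and 760 km/s. On any range of speeds, $\varphi$ is thus smallest at one of the ends.

Next we average over an orbit of arbitrary shape. Suppose that $r\Phi'\ge2\beta\Phi$ along it. The virial theorem, $\langle v^2\rangle=\langle r\Phi'\rangle$, then gives

$$\langle v^2\rangle\ge\kappa\epsilon,\qquad \langle\Phi\rangle\le(1-\kappa/2)\,\epsilon,\qquad \kappa=\frac{2\beta}{1+\beta}.\tag{17}$$

Both $\rho$ and $v^2$ decrease with $\Phi$, and Table 1 shows that $\rho$ is convex in $\Phi$. Hence

$$\langle\rho v^2\rangle\ge\langle\rho\rangle\langle v^2\rangle\ge\rho(\langle\Phi\rangle)\,\kappa\epsilon.\tag{18}$$

We use Eq. (18) for iron. For hydrogen we simply take the smallest value of its density $\rho_H$ on the orbit.

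Table 4 gives the resulting lower bounds $\bar\gamma$ on the rate of decrease of $\ln(\epsilon-\epsilon_T)$, where $\epsilon_T=3T/m_\chi=333$ km$^2$ s$^{-2}$ is the thermal energy. We follow the descent in three stages, ending at $\epsilon=2\epsilon_T$.

**Table 4.** Lower bounds on the cooling rate. Densities are in g cm$^{-3}$ and $\varphi$ is in km/s.

| Outer radius ($R_\odot$) | e-folds | $\kappa$ | $\rho$ | $\varphi_{\rm Fe}$ | $\bar\gamma t_\odot$ (i) | $\rho_H$ | $\varphi_H$ | $\bar\gamma t_\odot$ (ii) |
|---|---|---|---|---|---|---|---|---|
| 0.226 to 0.10 | 1.2 | 0.75 | 50 | 70 | 8.2 | 18 | 550 | 2.7 |
| 0.10 to 0.05 | 1.3 | 0.90 | 105 | 85 | 25 | 45 | 690 | 10.3 |
| below 0.05 | 4.3 | 0.95 | 135 | 90 | 36 | 50 | 730 | 12.8 |

Adding the three stages, the cooling time is

$$t_c\le0.32\,t_\odot\quad\text{(i)},\qquad t_c\le0.91\,t_\odot\quad\text{(ii)}.\tag{19}$$

Near the centre the potential is harmonic, with $\omega^2=4\pi G\rho/3=4.2\times10^{-5}$ s$^{-2}$. The cooled particles therefore have $\langle r^2\rangle=\epsilon/\omega^2\le1.6\times10^{17}$ cm$^2$. By Eq. (14), their effective volume $V_{\rm eff}=(\int n^2d^3r)^{-1}$ is at most $6.7\times10^{26}$ cm$^3$.

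The annihilation rate is conventionally written as [1,19]

$$\Gamma_A=\frac C2\tanh^2\frac{t_\odot}{\tau_A},\qquad \tau_A=\left(\frac{V_{\rm eff}}{C\langle\sigma v\rangle}\right)^{1/2}.\tag{20}$$

Ref. [5] evaluates $V_{\rm eff}$ on the orbit reached after a time $t_\odot$, and we do the same. For $C\ge3\times10^{19}$ s$^{-1}$ we find $t_\odot/\tau_A\ge3.4$, so that $\Gamma_A>0.99\,C/2$ in both cases.

At 590 keV, Table 2 then gives $\Gamma_A\gtrsim1.8\times10^{19}$ s$^{-1}$, in conflict with Eq. (4). A smaller $\delta$ increases both the capture rate and $f_A$, and shrinks the initial orbit. The conflict therefore persists down to 506 keV, below which the exclusion of Ref. [5] already applies. We conclude that

$$\boxed{\ \delta>590\ {\rm keV}\ }\tag{21}$$

in both cases. This replaces 506 keV in case (i) and 566 keV in case (ii). With the relation $M_1\simeq0.5M_2$ used in Ref. [1], Eq. (2) translates it into $M_2\lesssim1.7\times10^7$ GeV.

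The prescription (20) treats recently captured particles as if they were old. In case (i) we can dispense with it, assuming only that $\Gamma_A$ does not decrease with time under steady capture. If Eq. (4) holds today, at most $2\Gamma_{\rm lim}t_\odot$ particles have annihilated. The number of cooled survivors is then

$$N_\chi\ge C\,(t_\odot-t_c)-2\Gamma_{\rm lim}t_\odot .$$

Annihilation does not appreciably widen their distribution, being some ten times slower than the drag. Requiring $\langle\sigma v\rangle N_\chi^2/2V_{\rm eff}<\Gamma_{\rm lim}$ gives

$$C<\frac{2\Gamma_{\rm lim}}{1-t_c/t_\odot}\left[1+\left(\frac{V_{\rm eff}}{2\Gamma_{\rm lim}\langle\sigma v\rangle t_\odot^2}\right)^{1/2}\right]\le5.7\times10^{19}\ {\rm s}^{-1}.\tag{22}$$

By Table 2, even this stricter test gives $\delta>580$ keV from $Z$ exchange alone.

Ref. [9] finds that a thermal higgsino with $\delta=485$–505 keV could marginally explain the LZ event, provided that the halo has a fast tail and that there is no elastic cooling. Omitting the loops does not remove the elastic cooling. The capture rate in that interval is at least $7\times10^{20}$ s$^{-1}$, more than ten times the bound (22).

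## 5 Meanwhile, underground and elsewhere

Equation (13) also changes the coherent cross section relevant to direct detection. If $f_0$ is the isoscalar one-nucleon amplitude, taken positive when attractive, then at low speed

$$\sigma_{\rm el}=\frac{\mu_A^2A^2}{\pi}\,(f_0+f_A)^2.\tag{23}$$

The cross section per nucleon thus depends on the target and on $\delta$. On xenon, $f_A$ exceeds the central loop amplitude up to $\delta\simeq0.9$ MeV. At 590 keV the central prediction of $4\times10^{-50}$ cm$^2$ becomes $2.6\times10^{-49}$ or $1.3\times10^{-50}$ cm$^2$, according to the sign of $f_0$. Both values are far below present sensitivities.

A negative $f_0$ may cancel the amplitude on iron, which is why case (ii) made no use of iron. It cannot cancel the amplitude on all elements at once. For slow higgsinos and nuclei at rest, the drag is proportional to the mean of $(f_0+f_A)^2$ with weights $\rho_AA^2\mu_A^2$. The minimum of this mean over $f_0$ is the variance of $f_A$.

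As an example, take helium, oxygen and iron with mass fractions 0.6, $5.5\times10^{-3}$ and $1.3\times10^{-3}$. The normalized weights are 0.012, 0.027 and 0.961. In case (b) of Table 3 the minimum corresponds to $\sigma_n\simeq1.7\times10^{-51}$ cm$^2$.

These formulae apply equally to a scalar doublet, which has the same potential (3). The 11–20 TeV window proposed for that model in Ref. [20] assumes $\sigma_n<10^{-51}$ cm$^2$, obtained by suppressing the Higgs coupling. At $f_0=0$ the cross section on iron is ninety times larger than this. The window must therefore be recomputed, which we have not done here.

## 6 An epilogue: what did not fit on the envelope

The bound (21) shares several assumptions with the one it improves: the halo model, the Helm form factor near its second maximum, the inferred limit (4), the starting orbit, and a Sun that does not evolve. Table 2 shows how much the first three matter. A factor of two in the capture rate or in $\Gamma_{\rm lim}$ moves the bound by about 13 keV. A change of 10 km/s in the central escape speed moves it by about 8 keV, and moves the zero-temperature edge in the same direction.

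Our truncations of the capture integral work against the signal. We have left out nickel and all heavier elements, halo speeds above 400 km/s, and part of the range in $q$. A full integration of Eq. (8) with the same inputs should therefore give a bound somewhat above 590 keV. A precise value will also require an evolving solar model, and the sign of $f_0$ in Eq. (23).
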